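\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hamiltonian symmetries of minuscule homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Hamiltonian fibration whose fibre is a complex
Grassmannian, over an arbitrary base, has the rational cohomology ring
given by Borel's presentation. Hence the Hamiltonian group and the
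projective unitary group have the same image in the rational homotopy of
the space of self-equivalences, and every Hamiltonian torus action has the
equivariant cohomology of a linear one. For all minuscule homogeneous
spaces, we show that Hamiltonian fibrations over the two-sphere have the
cohomology ring of a product.
\end{abstract}

\section{Introduction}

Let $X=G/P$ be a minuscule homogeneous space. Chaput, Manivel and Perrin
showed in \cite{cmp2} that the quantum cohomology of $X$ has symmetries
that ordinary cohomology does not have. For instance, the class of a point
is invertible and permutes the Schubert classes up to powers of $q$. This
symmetry has a symplectic origin \cite{cmp4}. It is the image of a loop of
isometries under Seidel's representation of $\pi_1(\Ham(X))$, where
$\Ham(X)$ is the Hamiltonian group of the invariant K\"ahler form $\omega$.

The group $\Ham(X)$ is infinite dimensional, and one would like to know how
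many of its symmetries are not accounted for by $G$. By Gromov \cite{Gr},
$\Ham(\PP^2)$ retracts onto $PU(3)$. In higher dimension its homotopy type is
unknown, but there are lower bounds. For a Grassmannian $\G(k,n)$, the rational
homotopy of $PU(n)$ injects into that of $\Ham(X)$, and even into that of
the space $\hAut(X)$ of self-maps homotopic to the identity \cite{Re,KM}.
In this paper we prove the matching upper bound in $\hAut(X)$.

Cohomology has rational coefficients. A \emph{Hamiltonian fibration} is a
bundle with fibre $X$ and structure group $\Ham(X)$.

\begin{theo}[Linearity]\label{main}
Let $E\to B$ be a Hamiltonian fibration with fibre $\G(k,n)$ over a
connected CW complex. The Chern classes of the tautological and quotient
bundles of the fibre extend to classes $a_i,b_j\in H^*(E)$ such that
$$(1+a_1+\cdots+a_k)(1+b_1+\cdots+b_{n-k})=1+\tau_2+\cdots+\tau_n$$
for some $\tau_i\in H^{2i}(B)$. These generators and relations present
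$H^*(E)$ as an algebra over $H^*(B)$.
\end{theo}

This is the presentation of the Grassmann bundle of a vector bundle with
Chern classes $\tau_i$. It applies in particular to the universal fibration
over $B\Ham(X)$. For projective spaces it is a formal consequence of the
Leray--Hirsch theorem. For the other Grassmannians it is a strong
constraint, because their cohomology rings have many more deformations.

\begin{coro}\label{homotopy}
For $X=\G(k,n)$, the groups $\pi_*(\Ham(X))\otimes\Q$ and
$\pi_*(PU(n))\otimes\Q$ have the same image in $\pi_*(\hAut(X))\otimes\Q$.
\end{coro}

For $\G(5,10)$, for example, the target has dimension $182$ and the image has
dimension $9$. Taking for $B$ the classifying space of a torus, we get a
linearization statement with no hypothesis on the rank or on the fixed points.

\begin{coro}\label{torus}
A Hamiltonian action of a compact torus $T$ on $\G(k,n)$ has the same
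equivariant cohomology algebra as a linear action of a finite cover of $T$.
Up to translation it has the same Duistermaat--Heckman measure and the same
moment polytope. If the action is effective, then $\dim T\le n-1$.
\end{coro}

The first step of the proof concerns loops, and it holds uniformly for all
minuscule spaces.

\begin{theo}\label{loops}
Let $X$ be a minuscule homogeneous space of dimension $N$, and $E\to S^2$ a
Hamiltonian fibration with fibre $X$. There is an isomorphism of graded
$H^*(S^2)$-algebras
$$H^*(E)\simeq H^*(S^2)\otimes H^*(X),$$
compatible with restriction to the fibre, that maps the vertical first Chern
class $c_1^v$ to $1\otimes c_1(X)$. In particular $(c_1^v)^{N+1}=0$.
\end{theo}

This can be seen as a cohomological and symplectic counterpart of the
deformation rigidity theorem of Hwang and Mok \cite{HM}. Two more
consequences, on the space of symplectic forms and on quasimorphisms, are
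given in the last section. We make no claim about the kernel of
$\pi_*(\Ham(X))\to\pi_*(\hAut(X))$, and outside type $A$ we only treat loops.

The idea of constraining a fibration by viewing its fibrewise quantum
cohomology as a deformation is due to Seidel \cite{Se2} and L\^e--Ono
\cite{LO}. Multiplicative splitting over $S^2$ was studied by McDuff
\cite{Mc} under vanishing assumptions on Gromov--Witten invariants. We
use instead their non-vanishing. Our basic identity, Lemma \ref{key},
is the part of degree one, in families, of the principle of Givental and Kim
\cite{GK} that quantum relations are in involution. It only involves lines,
and we prove it directly. For Theorem \ref{loops} we combine it with Seidel's
representation \cite{Se1} and with the semisimplicity theorem of \cite{cmp3}.
For Theorem \ref{main} we restrict it to a locus where all the unknown
Gromov--Witten invariants of the family drop out. What remains is a
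differential equation on the cohomology of the smaller Grassmannian
$T_1=\G(k-1,n-2)$ of \cite{cmp2}, and Euler's formula solves it.

\section{Lines in a Hamiltonian fibration}

We always write $X=G/P$ with $G$ simply laced. We denote by $N$ its dimension,
by $r$ its index and by $h=[\omega]$ the hyperplane class, and we let
$H=H^*(X)$. All our classes are even, and a class in $H^{2d}$ is said to have
degree $d$.

Let $E\to B$ be a Hamiltonian fibration over a connected base. Let
$R=\bigoplus_s R_s$ be the even cohomology of $B$, and $R_+$ its ideal of
elements of positive degree. The monodromy on $H$ is trivial, the class $h$
extends to $E$ as $c_1^v/r$, and $X$ satisfies the hard Lefschetz theorem.
By Blanchard's theorem \cite{Bl}, the restriction $H^*(E)\to H$ is therefore
onto. So the even cohomology $H_E$ of $E$ is a free $R$-module, with
$H_E/R_+H_E=H$.

Choose a homogeneous presentation as a complete intersection
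$$H=\Q[x_1,\dots,x_\nu]/(f_1,\dots,f_\nu),\qquad \deg x_i=e_i,\quad \deg f_j=d_j,$$
and extend the $x_i$ to $E$. There are homogeneous $F_j\in R[x]$, congruent to
$f_j$ modulo $R_+$, that vanish in $H_E$. For any such choice
$H_E=R[x]/(F_1,\dots,F_\nu)$. Indeed, by Nakayama's lemma the right hand side is
spanned by monomials that form an $R$-basis of the left hand side.

We write $\partial_i=\partial/\partial x_i$. The first order deformations of
$H$ form the module
$$\Def=H^\nu\Big/\sum_iH\cdot(\partial_if_1,\dots,\partial_if_\nu),$$
which does not depend on the presentation. We denote by $\Def_s$ the subspace
of classes of tuples $(g_j)$ with $\deg g_j=d_j-s$.

Suppose now that $B$ is a closed oriented manifold and that the fibration is
smooth. Choose $\omega$-compatible almost complex structures on the fibres,
equal to the standard one near a base point, and otherwise generic. Consider
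the holomorphic spheres contained in a fibre and in the class of a line. This
class has the least positive area, so these spheres are simple and cannot
bubble. Moreover the standard structure is regular, since $TX$ is globally
generated. The usual transversality and compactness theorems \cite{MS,LO}
show that our spheres are parametrized by a closed oriented manifold $\cM$.
There is a diagram over $B$
$$\cM\xleftarrow{\ \pi\ }\cU\xrightarrow{\ \ev\ }E,$$
where $\pi$ is an oriented $S^2$-bundle. Near the base point this is a product
with the usual family of lines in $X$. The Gysin map $\ev_*$ is $H_E$-linear,
lowers degrees by $r-2$, and commutes with restriction to the base fibre.

Let $\xi\in H^2(\cU)$ have degree one on the fibres of $\pi$. Then
$H^*(\cU)=H^*(\cM)[z]/(\chi(z))$, where $\chi$ is monic of degree two and $z$
corresponds to $\xi$. Write
$$\ev^*x_i=u_i+v_i\xi,\qquad u_i,v_i\in H^*(\cM).$$
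The coefficients of $F_j$ come from $B$, so $F_j(u+vz)$ is a polynomial in $z$
over $H^*(\cM)$. It vanishes at $\xi$, hence
\begin{equation}\label{division}
F_j(u+vz)=\chi(z)\,\Delta_j(z)
\end{equation}
for a unique polynomial $\Delta_j$. We let $\delta_j=\Delta_j(\xi)$, a class of
degree $d_j-2$ on $\cU$. Changing $\xi$ amounts to translating $z$, and affects
neither $v_i$ nor $\delta_j$.

\begin{lemm}\label{key}
For any even class $\theta$ on $\cU$ and any $j,j'$, we have in $H_E$
$$\sum_i\partial_iF_j\cdot\ev_*(\theta v_i\delta_{j'})
=\sum_i\partial_iF_{j'}\cdot\ev_*(\theta v_i\delta_j).$$
\end{lemm}

\begin{proof}
Differentiating (\ref{division}) and letting $z=\xi$, we get
$\sum_iv_i\,\ev^*(\partial_iF_j)=\chi'(\xi)\delta_j$. The product of this class
with $\theta\delta_{j'}$ is symmetric in $j$ and $j'$. Now apply $\ev_*$ and the
projection formula.
\end{proof}

The construction and the lemma apply verbatim to the $G$-equivariant
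cohomology of the family of lines in $X$, with $R=H^*(BG)$. We call this the
\emph{linear model}.

\section{A duality between generators and relations}

The degrees in a minimal presentation of $H$ are well known (see \cite{cmp1}
for the two exceptional cases). They are given by the following table.
$$\begin{array}{cccc}
X & r & e_1,e_2,\dots & d_1,d_2,\dots\\[1mm]
\G(k,n),\ 2k\le n & n & 1,2,\dots,k & n,n-1,\dots,n-k+1\\
\G_Q(n,2n) & 2n-2 & 1,3,5,\dots\ (<n) & 2n-2,2n-4,\dots\ (\ge n)\\
\text{quadric of dimension }2p\ge4 & 2p & 1,p & 2p,p+1\\
E_6/P_1 & 12 & 1,4 & 12,9\\
E_7/P_7 & 18 & 1,5,9 & 18,14,10
\end{array}$$
In this section and the next one we use such a presentation, with $x_1=h$. What
we need from the table is that
$$e_i+d_i=r+1,\qquad e_i>1\ \text{ for }i>1,\qquad d_j>e_i\ \text{ for all }i,j.$$

Since $\deg q=r$, the only relation that can be modified in quantum cohomology
is $f_1$, and it becomes $f_1=cq$ for some constant $c$. The algebra
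$QH^*(X)_{q=1}$ is semisimple \cite{cmp3}, so $c\neq0$. After rescaling $f_1$,
\begin{equation}\label{quantum}
QH^*(X)=\Q[x,q]/(f_1-q,f_2,\dots,f_\nu).
\end{equation}

For a fibration as in the previous section, let
$$m_{ij}=\ev_*(v_i\delta_j),\qquad \deg m_{ij}=e_i+d_j-r-1=e_i-e_j.$$
The determinant of this matrix has degree zero. It is therefore a rational
number, which can be computed on the fibre or in the linear model.

\begin{prop}\label{duality}
The determinant of $(m_{ij})$ is not zero. Moreover the spaces $\Def$ and
$\Omega_H$, the module of K\"ahler differentials of $H$, have the same dimension.
\end{prop}

\begin{proof}
We first check that $m_{11}=1$, working over a point. For any $g\in\Q[x]$ let
$\delta_g$ be the value at $\xi$ of the quotient of $g(u+vz)$ by $\chi(z)$, and
let $v_g=\pi_*\ev^*g$. Multiplying two Euclidean divisions gives
$$\delta_{gg'}=\ev^*g\cdot\delta_{g'}+\ev^*g'\cdot\delta_g+v_gv_{g'}.$$
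On the other hand $\ev_*(v_gv_{g'})$ is the coefficient of $q$ in the quantum
product of the classes $g$ and $g'$. By induction on monomials, the polynomial
$g$ evaluated with the quantum product equals $g+q\,\ev_*\delta_g$ modulo $q^2$.
Since $v_1=1$, the presentation (\ref{quantum}) yields $m_{11}=1$.

Now consider the linear model, where $R=\Q[\ft]^W$ and
$A=H^*_G(X)=\Q[\ft]^{W_P}$. Let
$$\Omega=\bigoplus_iA\,dx_i\Big/\sum_jA\,dF_j,\qquad
\Theta=A^\nu\Big/\sum_iA\cdot(\partial_iF_1,\dots,\partial_iF_\nu).$$
We give degree $e_i$ to $dx_i$ and to the $i$-th basis vector of $A^\nu$. By
Lemma \ref{key} with $\theta=1$, the rule $dx_i\mapsto(m_{i1},\dots,m_{i\nu})$
defines a graded morphism $\phi:\Omega\to\Theta$. It is not zero, because
$m_{11}=1$ while the $\partial_iF_j$ have positive degree.

The determinant $J=\det(\partial_iF_j)$ generates the Fitting ideal of
$\Omega=\Omega_{A/R}$. Up to a constant it is thus the Jacobian of
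$\ft/W_P\to\ft/W$, which is the product of the roots of the unipotent radical
of $P$. As $G$ is simply laced and $P$ is minuscule, these roots form a single
$W_P$-orbit. Hence $J$ is irreducible in the polynomial ring $A$.

Both $\Omega$ and $\Theta$ are cokernels of square matrices of determinant $J$.
They have projective dimension one, so $(J)$ is their only associated prime,
and they have length one at this prime. In other words they are torsion free
of rank one over $A/(J)$. The nonzero map $\phi$ is therefore injective.
Finally, since $e_i+d_i=r+1$, both modules have generators in degrees $e_i$ and
relations in degrees $d_i$. They have the same Hilbert series, and $\phi$ is an
isomorphism.

Reducing $\phi$ modulo the elements of positive degree of $A$ gives the first
assertion. Reducing it modulo $R_+$ gives the second one.
\end{proof}

\section{Fibrations over the two-sphere}

In this section we prove Theorem \ref{loops}. We have $R=\Q[\eps]/(\eps^2)$,
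where $\eps$ is the class of a fibre. We extend $h$ to $E$ as $x_1=c_1^v/r$, and
we write $F_j=f_j+\eps g_j$, with $g_j\in\Q[x]$ of degree $d_j-1$.

The total space $E$ is a closed symplectic manifold. We recall from
\cite{Se1} and \cite[\S\S1--3]{Mc} three facts on its Gromov--Witten invariants.
\begin{enumerate}
\item Only classes of nonnegative degree over $S^2$ contribute.
\item Classes of degree zero define the \emph{vertical} quantum product on
$H^*(E)[q]$. It is $R$-bilinear and reduces modulo $\eps$ to the quantum product
of $X$.
\item The Seidel operator $\Psi$ on $H[q^{\pm1/r}]$, defined by
$$(\Psi\alpha,\alpha')_X=\sum_{\eps(\beta)=1}
\langle\eps\alpha,\eps\alpha'\rangle^E_\beta\;q^{x_1(\beta)},$$
is the quantum multiplication by an invertible element.
\end{enumerate}
For degree reasons, the vertical quantum ring at $q=1$ is
$R[x]/(F_1-1,F_2,\dots,F_\nu)$. Each complex point $p$ of the reduced scheme
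$Z=\mathrm{Spec}\,QH^*(X)_{q=1}$ thus deforms to a unique point $p+\eps\dot p$,
where
\begin{equation}\label{motion}
(df_j)_p(\dot p)+g_j(p)=0\qquad\text{for all }j.
\end{equation}

\begin{lemm}\label{seidel}
For every $p\in Z$ we have $dx_1(\dot p)=0$.
\end{lemm}

\begin{proof}
In the quantum cohomology of $E$, give a class $\beta$ the weight
$q^{x_1(\beta)}\tilde q^{\,\eps(\beta)}$. Define an operator $\Sigma$ on
$H^*(E)[q^{\pm1/r}]$ by
$(\Sigma\gamma,\gamma')_E=\sum_{\eps(\beta)=1}\langle\gamma,\gamma'\rangle_\beta^E\,q^{x_1(\beta)}$.
Let $L_E$ be the vertical multiplication by $x_1$. By the divisor axiom, the
quantum multiplications by $\eps$ and by $x_1$ are, modulo $\tilde q^{\,2}$,
$$\eps+\tilde q\,\Sigma\qquad\text{and}\qquad L_E+\tilde q\,q\partial_q\Sigma.$$
They commute, so $[L_E,\Sigma]+[q\partial_q\Sigma,\eps]=0$. In a graded splitting
$H^*(E)=H\oplus\eps H$ we have
$$L_E=\begin{pmatrix}L&0\\ \dot L&L\end{pmatrix},\qquad
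\eps=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}\Sigma'&\Psi\\ \ast&\ast\end{pmatrix},$$
where $L$ is the quantum multiplication by $h$ on $X$. The upper left block of
our identity reads
$$\Psi\dot L=[L,\Sigma']+q\partial_q\Psi.$$
Since $c_1(E)=rx_1+2\eps$, the dimension axiom says that $\Psi$ is homogeneous of
degree zero. This means that $r\,q\partial_q\Psi=[\Psi,\mu]$, where $\mu$ is the
grading operator of $H$.

Set $q=1$, and let $e$ be the rank one projector of $QH^*(X,\mathbb C)_{q=1}$
associated with $p$. The operator $e\Psi^{-1}$ commutes with $L$ and $\Psi$,
hence $\tr(e\dot L)=0$. The projector associated with $p+\eps\dot p$ has the form
$e+\eps\dot e$, with $e\dot ee=(1-e)\dot e(1-e)=0$. In particular
$\tr(\dot eL)=0$. The value of $x_1$ at this point is therefore
$\tr\big((e+\eps\dot e)(L+\eps\dot L)\big)=x_1(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loops}]
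Lift the $m_{ij}$ to homogeneous elements of $R[x]$. By Proposition
\ref{duality}, the vector fields $V_j=\sum_im_{ij}\partial_i$ form a basis of the
$R$-derivations of $R[x]$. Let $(\eta_j+\eps\dot\eta_j)$ be the dual basis of
one-forms. The two-form $\sum_jdF_j\wedge(\eta_j+\eps\dot\eta_j)$ takes on
$(V_j,V_{j'})$ the value $V_jF_{j'}-V_{j'}F_j$, which lies in the ideal $(F)$ by
Lemma \ref{key}. So this form can be written as
$\sum_jF_j(\zeta_j+\eps\dot\zeta_j)$, and we get two identities between
polynomial differential forms:
\begin{align}
\sum_j df_j\wedge\eta_j&=\sum_j f_j\zeta_j,\label{order0}\\
\sum_j(dg_j\wedge\eta_j+df_j\wedge\dot\eta_j)&=\sum_j(g_j\zeta_j+f_j\dot\zeta_j).\label{order1}
\end{align}
With $\deg dx_i=e_i$, we may take $\eta_j$ and $\zeta_j$ homogeneous of degree
$e_j$. In particular $\zeta_1=0$, and $\eta_1=\kappa\,dx_1$ for some nonzero
constant $\kappa$.

Let $\iota$ be the contraction with the Euler field $\sum e_ix_i\partial_i$, and
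let $w_j=\iota\eta_j$. Applying $\iota$ to (\ref{order0}), we get
\begin{equation}\label{euler}
\sum_jw_j\,df_j=\sum_jf_j\,(d_j\eta_j-\iota\zeta_j).
\end{equation}
At a point of $Z$, the right hand side equals $r\kappa\,dx_1$. By (\ref{motion})
and Lemma \ref{seidel}, the polynomial $\sum w_jg_j$ vanishes on $Z$. It is
homogeneous and $Z$ is reduced, so it vanishes in $QH^*(X)$, and then in $H$.
Thus $\sum w_j\,dg_j=-\sum g_j\,dw_j$ in $\Omega_H$. Applying $\iota$ to
(\ref{order1}) and using this relation, we obtain
\begin{equation}\label{vanish}
\sum_jg_j\,\eta'_j=0\ \text{ in }\Omega_H,\qquad\text{where}\quad
\eta'_j=(d_j-1)\eta_j+dw_j-\iota\zeta_j.
\end{equation}

We claim that the map $(c_j)\mapsto\sum c_j\eta_j'$ induces an isomorphism from
$\Def$ to $\Omega_H$. The differential of (\ref{euler}), combined with
(\ref{order0}), gives $\sum df_j\wedge\eta'_j\equiv0$ modulo $(f)$. Contracting
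with $\partial_i$, we see that $\sum_j\partial_if_j\,\eta_j'=0$ in $\Omega_H$. So
the map is well defined. At the origin, $dw_j$ coincides with $e_j\eta_j$ and
$\iota\zeta_j$ vanishes, so $\eta'_j$ coincides with $r\eta_j$. The map is
therefore onto, and our claim follows from the equality of dimensions in
Proposition \ref{duality}.

By (\ref{vanish}), the class of $(g_j)$ in $\Def$ is zero. Since $\deg g_j<r$,
this means that
$$g_j\equiv\sum_is_i\,\partial_if_j\pmod{(f_2,\dots,f_\nu)}$$
for some polynomials $s_i$ of degree $e_i-1$. The classes $x_i+\eps s_i$ satisfy
the relations $f_j$ in $H^*(E)$, and define the required isomorphism. Lastly,
(\ref{euler}) shows that $\sum w_jg_j$ equals $r\kappa s_1$ on $Z$. Hence $s_1=0$,
and the class $x_1=c_1^v/r$ has not been modified.
\end{proof}

\section{Grassmannians}

We now prove Theorem \ref{main}. Let $X=\G(k,n)$ and $l=n-k$, so that $r=n$. We
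use the presentation in which the generators $x_i$ are the coefficients of
$$S(t)=t^k+a_1t^{k-1}+\cdots+a_k,\qquad Q(t)=t^l+b_1t^{l-1}+\cdots+b_l,$$
and the relations are given by $S(t)Q(t)=t^n+f_1t^{n-1}+\cdots+f_n$. The variable
$t$ has degree one, and now $\deg f_j=j$. Let $\Lambda=\Q[a,b]$. The $f_j$ form a
regular sequence in $\Lambda$, and $H=\Lambda/(f)$.

We encode a tuple $(g_j)$ by the polynomial $g(t)=\sum g_jt^{n-j}$. The partial
derivatives of $SQ$ are the $t^iQ$ for $i<k$ and the $t^iS$ for $i<l$. Hence
$$\Def=H[t]/(S,Q),$$
and $\Def_s$ is the part of degree $n-s$ of this ring. Our aim is to show that only
the multiples of $t^{n-s}$ occur in Hamiltonian fibrations.

\subsection{Common roots}

Suppose that $k,l\ge2$. We impose on $S$ and $Q$ one common root, and then a
second one:
$$S=(t-t_1)S_1,\quad Q=(t-t_1)Q_1,\qquad S_1=(t-t_2)S_2,\quad Q_1=(t-t_2)Q_2.$$
Let $\Lambda_1$ be the polynomial ring in $t_1$ and the coefficients of the monic
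polynomials $S_1,Q_1$. Let $\Lambda_2$ be the polynomial ring in $t_1,t_2$ and
the coefficients of $S_2,Q_2$. The formulas above define morphisms
$\Lambda\to\Lambda_1\to\Lambda_2$, with
$$\Lambda_1=\Lambda[t_1]/(S(t_1),Q(t_1)),\qquad
\Lambda_2=\Lambda_1[t_2]/(S_1(t_2),Q_1(t_2)).$$
In particular $\Def=\Lambda_1/(f)$. We define a derivation
$\partial:\Lambda_1\to\Lambda_2$, which pulls apart the two copies of the root
$t_2$, by
$$\partial t_1=0,\qquad\partial S_1=-S_2,\qquad\partial Q_1=Q_2.$$
It has degree $-1$, and $\partial f_j=0$ for all $j$.

\begin{lemm}\label{regular}
The sequences $(f_1,\dots,f_{n-2})$ and $(f_1,\dots,f_{n-3},t_1)$ are regular in
$\Lambda_2$.
\end{lemm}

\begin{proof}
The ring $\Lambda_2$ has $n-2$ variables. So it is enough to check that on the
zero locus of each sequence, the polynomial $\Pi=(t-t_1)^2(t-t_2)^2S_2Q_2$ equals
$t^n$. In the first case $\Pi=t^n+ct+c'$. Then $(t-t_1)(t-t_2)$ divides
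$n\Pi-t\Pi'=(n-1)ct+nc'$, so $c=c'=0$. In the second case $\Pi=t^2(t^{n-2}+c)$,
and $t^{n-2}+c$ has a double root, so $c=0$.
\end{proof}

\begin{prop}\label{kernel}
Let $\varphi\in\Lambda_1$ be homogeneous of degree $e\le n-2$. If
$\partial\varphi\in(f)\Lambda_2$, then $\varphi\in\Q\,t_1^e+(f)\Lambda_1$.
\end{prop}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Suppose that $e>0$. The ring
$H_1=\Lambda_1/(t_1,f)$ is defined by the relation $S_1Q_1=t^{n-2}$, so it is the
cohomology ring of $T_1=\G(k-1,n-2)$. We first show that $\varphi$ vanishes in
$H_1$.

Modulo $(t_1,f)$ we can replace $\varphi$ by a polynomial $\varphi_0$ in the
coefficients of $S_1$, that is, by a symmetric function of the roots
$z_1,\dots,z_{k-1}$ of $S_1$. We have $\partial S_1/\partial z_i=-S_1/(t-z_i)$,
and the coefficients of this quotient are polynomials in $z_i$ and in the
coefficients of $S_1$. The chain rule thus gives a polynomial $\psi(t)$ over the
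ring of symmetric functions such that
$$\psi(z_i)=\partial\varphi_0/\partial z_i\qquad\text{and}\qquad
\psi(t_2)=\partial\varphi_0.$$
Our hypothesis, reduced modulo $t_1$, says that $\psi$ belongs to the ideal
$(S_1,Q_1)$ of $H_1[t]$.

By Euler's formula $e\varphi_0=\sum_iz_i\psi(z_i)$. This is the coefficient of
$t^{-1}$ in the expansion at infinity of $t\psi S_1'/S_1$. But in $H_1[t]$, the
logarithmic derivative of the relation $S_1Q_1=t^{n-2}$ gives
$$tQ_1S_1'/S_1=(n-2)Q_1-tQ_1'.$$
Hence $t\psi S_1'/S_1$ is a polynomial for any $\psi\in(S_1,Q_1)$, and
$\varphi_0=0$ in $H_1$.

We can now write $\varphi\equiv t_1\varphi_1$ modulo $(f)$. Then
$t_1\partial\varphi_1$ belongs to $(f)\Lambda_2$. Its degree is $e-1\le n-3$, so it
belongs to $(f_1,\dots,f_{n-3})$. By Lemma \ref{regular} the same is true of
$\partial\varphi_1$, and the induction hypothesis applies to $\varphi_1$.
\end{proof}

\subsection{The linear model}

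We work $GL_n$-equivariantly, so that the cohomology ring of $X$ is $\Lambda$. The
relations are the coefficients of $SQ-\tau(t)$, where $\tau(t)$ is the Chern
polynomial of $\mathbb C^n$. Here $\cM$ and $\cU$ are the varieties of flags of
types $(k-1,k+1)$ and $(k-1,k,k+1)$. Since $\cU$ is a product of two projective
bundles over $X$,
$$H^*_{GL_n}(\cU)=\Lambda[y,y']/(S(y),Q(y')).$$
Up to a fixed sign, $\ev_*\rho(y,y')$ is the coefficient of $(yy')^{-1}$ in the
expansion at infinity of $\rho(y,y')/(S(y)Q(y'))$. Let
$$S_y(t)=\frac{S(t)-S(y)}{t-y},\qquad Q_{y'}(t)=\frac{Q(t)-Q(y')}{t-y'}.$$
The coefficients of these polynomials come from $\cM$, and so do $y+y'$ and $yy'$.

We can take $\xi=y$ and $\chi(z)=(z-y)(z-y')$. Substituting $u+vz$ for $x$ then
changes $S$ into $(t-z)S_y$, and $Q$ into $(t-y-y'+z)Q_{y'}$. The product of these
two polynomials is $\tau(t)-\chi(z)S_yQ_{y'}$. We conclude that the classes
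$v_i=v_i(y,y')$ are the coefficients of $-S_y$ and $Q_{y'}$, and that
$$\delta(t):=\sum_j\delta_jt^{n-j}=-S_y(t)Q_{y'}(t).$$
Modulo $S(t)$ we have $S_y(t)/S(y)=1/(y-t)$, and similarly for $Q$. So for any
polynomial $\rho$ with coefficients in $\Lambda$,
\begin{equation}\label{residue}
\ev_*\big(\rho(y,y')\,\delta(t)\big)\equiv\pm\rho(t,t)\pmod{S(t),\,Q(t)},
\end{equation}
with a sign that does not depend on $\rho$. Observe also that the image of
$v_i(t_2,t_2)$ in $\Lambda_2$ is $\partial x_i$.

\subsection{The obstruction}

\begin{prop}\label{step}
Let $B$ be a closed connected oriented manifold of dimension $2s\ge4$, and $\eps$
a generator of $H^{2s}(B)$. Let $E\to B$ be a smooth Hamiltonian fibration with
fibre $\G(k,n)$. Suppose that the $x_i$ have been extended to $E$ in such a way that
$$S(t)Q(t)=\tau(t)+\eps g(t)\qquad\text{in }H_E[t],$$
where $\tau\in R[t]$ and $g\in\Lambda[t]$ are homogeneous of degrees $n$ and $n-s$.
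Then the class of $g$ in $\Def_s$ is a multiple of $t^{n-s}$.
\end{prop}

\begin{proof}
If $k=1$ or $l=1$, the ring $\Def$ is generated by $t$ and there is nothing to
prove. So let $k,l\ge2$. We use the relations
$$F(t)=\sum_jF_jt^{n-j}=S(t)Q(t)-\tau(t)-\eps g(t),\qquad F_j\in R\otimes\Lambda.$$
The class $\theta=-\pi^*\pi_*\ev^*a_2-\ev^*a_1$ on $\cU$ restricts to $y$ over the
base point, since the coefficient of $t^{k-2}$ in $S_y$ is $a_1+y$. Consider the
classes
$$\ev_*\big((\theta-t_1)\,v_i\,\delta(t)\big)\in H_E[t_1,t].$$
Their analogues in the linear model are elements of $\Lambda[t_1,t]$ with the same
image in $H[t_1,t]$. We can therefore lift them to homogeneous polynomials
$M_i(t_1,t)$ over $R\otimes\Lambda$ \emph{that are equal modulo $R_+$ to those of
the linear model}. Let
$$\Xi=\sum_i\Big(\partial_iF(t_1)\,M_i(t_1,t_2)-\partial_iF(t_2)\,M_i(t_1,t_1)\Big)
\ \in(R\otimes\Lambda)[t_1,t_2].$$
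This polynomial is homogeneous of degree $n$, and divisible by $t_2-t_1$.

By Lemma \ref{key}, $\Xi$ vanishes in $H_E[t_1,t_2]$. In this ring $t_2-t_1$ is not
a zero divisor, so we can write
\begin{equation}\label{ideal}
\frac{\Xi}{t_2-t_1}=\sum_{j=1}^{n-1}C_jF_j,\qquad\deg C_j=n-1-j.
\end{equation}
By Lemma \ref{key} for the linear model, $\Xi$ is identically zero modulo $R_+$.
Since $f_{n-1}$ does not belong to the ideal $(f_1,\dots,f_{n-2})$ of
$\Lambda[t_1,t_2]$, the constant $C_{n-1}$ is zero.

We now take the image of $\Xi$ in $R\otimes\Lambda_2$. There $S$ and $Q$ vanish at
$t_1$ and $t_2$, and so do the partial derivatives of $SQ$. Hence
$\partial_iF(t_1)$ and $\partial_iF(t_2)$ become $-\eps\,\partial_ig(t_1)$ and
$-\eps\,\partial_ig(t_2)$. As $\eps R_+=0$, only the reductions of the $M_i$ modulo
$R_+$ contribute, and these are computed by (\ref{residue}):
$$M_i(t_1,t_1)\mapsto0,\qquad M_i(t_1,t_2)\mapsto\pm(t_2-t_1)\,\partial x_i.$$
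Let $\varphi=g(t_1)\in\Lambda_1$. The image of $\Xi$ is then
$\mp(t_2-t_1)\,\eps\,\partial\varphi$, and (\ref{ideal}) gives
$$\eps\,\partial\varphi=0\qquad\text{in }\ (R\otimes\Lambda_2)/(F_1,\dots,F_{n-2}).$$
By Lemma \ref{regular}, the elements $F_1,\dots,F_{n-2}$ reduce modulo $R_+$ to a
regular sequence. This quotient is therefore flat, hence free, over the local
Artin ring $R$. It follows that $\partial\varphi\in(f_1,\dots,f_{n-2})\Lambda_2$.
Since $\varphi$ has degree $n-s\le n-2$, Proposition \ref{kernel} concludes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The base is again arbitrary. We prove by induction on $s\ge1$ that there are
extensions of the $x_i$, and a homogeneous polynomial
$\tau(t)=t^n+\tau_2t^{n-2}+\cdots+\tau_n$ over $R$, such that
$$SQ\equiv\tau\pmod{R_{\ge s}H_E[t]}.$$
For $s=1$ any extensions will do, with $\tau=t^n$. Suppose the congruence holds for
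some $s\le n$. Modulo $R_{>s}$, the difference $SQ-\tau$ is an element
$\gamma\in R_s\otimes H[t]$. We claim that its image in $R_s\otimes\Def_s$ is zero
if $s=1$, and belongs to $R_s\otimes t^{n-s}$ if $s\ge2$.

This can be checked by pairing with $H_{2s}(B,\Q)$. By Thom's theorem, this space
is spanned by images of closed connected oriented manifolds. Pulling back, we may
thus assume that $B$ is such a manifold of dimension $2s$, and that the fibration
is smooth. For $s\ge2$ the claim is then Proposition \ref{step}. For $s=1$, the
fibration is pulled back from $S^2$ by a map of degree one, because $\Ham(X)$ is
connected. Theorem \ref{loops} provides extensions $S_0,Q_0$ with $S_0Q_0=t^n$.
They differ from $S,Q$ by multiples of $\eps$, so $\gamma$ lies in
$R_1\otimes(S,Q)$.

The claim allows us to write $\gamma=c\,t^{n-s}+\dot SQ+S\dot Q$. Here $c\in R_s$ is
zero if $s=1$, and $\dot S,\dot Q\in R_s\otimes H[t]$ are homogeneous of degrees $k$
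and $l$. Lift $\dot S$ and $\dot Q$ to $R_sH_E[t]$, and replace $S,Q,\tau$ by
$S-\dot S$, $Q-\dot Q$ and $\tau+c\,t^{n-s}$. This gives the congruence for $s+1$.

For $s=n+1$ the congruence is an equality, for degree reasons. We get a morphism
$H^*(B)[a,b]/(SQ-\tau)\to H^*(E)$. Its source is spanned over $H^*(B)$ by any set
of monomials forming a basis of $H$. These monomials form a basis of the target, so
the morphism is an isomorphism.
\end{proof}

\section{Symmetries of minuscule spaces}

By Sullivan's description of the homotopy of self-equivalences in terms of
derivations \cite[\S11]{Su}, and by \cite{Me}, we have
\begin{equation}\label{sullivan}
\pi_{2s}(\hAut(X))\otimes\Q=0,\qquad\pi_{2s-1}(\hAut(X))\otimes\Q=\Def_s
\qquad(s\ge1).
\end{equation}
The second identification maps the clutching function of a fibration over $S^{2s}$,
whose cohomology has relations $f_j+\eps g_j$, to the class of $(g_j)$.

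\begin{proof}[Proof of Corollary \ref{homotopy}]
Apply Theorem \ref{main} with $B=S^{2s}$. The image of
$\pi_{2s-1}(\Ham(X))\otimes\Q$ is contained in $\Q\,t^{n-s}$ if $2\le s\le n$, and
is zero otherwise. Conversely, for $2\le s\le n$ there is an $SU(n)$-bundle on
$S^{2s}$ with $c_s\ne0$, and the class of its Grassmann bundle spans $\Q\,t^{n-s}$.
\end{proof}

To compare this image with the target, note that the relation
$(t-t_1)^2S_1Q_1=t^n$ says that $t_1^{n-1}=0$ and that $S_1Q_1$ is the quotient of
$t^n$ by $(t-t_1)^2$. So $\Def$ is free over $\Q[t_1]/(t_1^{n-1})$, with fibre
$H^*(T_1)$. Hence
$$\dim\Def_1=\sum_{i=1}^{n-1}\dim H^{2i}(T_1),\qquad
\dim\Def_s=\sum_{i=0}^{n-s}\dim H^{2i}(T_1)\quad(2\le s\le n).$$
For $\G(5,10)$ these dimensions are $45,39,31,24,17,12,7,4,2,1$.

\begin{proof}[Proof of Corollary \ref{torus}]
Let $R=H^*(BT)$, with fraction field $K$. By Theorem \ref{main},
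$H_T^*(X)=R[a,b]/(SQ-\tau)$. By the localization theorem, all the residue fields of
$H_T^*(X)\otimes_RK$ are equal to $K$. So every monic divisor of degree $k$ of
$\tau$ over $\overline K$ is defined over $K$. Comparing two divisors that differ by
one root, we see that the differences of the roots of $\tau$ belong to $K$. The sum
of the roots is zero, so the roots themselves belong to $K$. Since $\tau$ is monic
and homogeneous, we get $\tau=\prod(t+\lambda_i)$ for some rational linear forms
$\lambda_i$.

These forms are the weights of a representation of a finite cover of $T$. The
induced action on $X$ has the same equivariant cohomology algebra as the given
one. For both actions, the equivariant extension of $[\omega]$ defined by a
suitable translate of the moment map is $b_1$. For both, integration over $X$ is
the unique $R$-linear form of degree $-N$ that lifts ordinary integration. The
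integrals of the powers of $b_1$ thus agree. They determine the moments of the
compactly supported Duistermaat--Heckman measures, so these measures are equal, and
so are their supports. The moment polytope is therefore a linear image of a
hypersimplex, and has dimension at most $n-1$. For an effective action its
dimension is that of $T$.
\end{proof}

We now return to an arbitrary minuscule space. The next statement shows that the
rigidity we have found is symplectic and not differentiable.

\begin{coro}\label{forms}
Let $X$ be a minuscule homogeneous space. Every loop in $\Ham(X)$ has finite order
in $\pi_1(\hAut(X))$. The fundamental group of the space of symplectic forms
isotopic to $\omega$ contains a free abelian group of rank $\dim\Def_1$.
\end{coro}

\begin{proof}
The first assertion follows from Theorem \ref{loops} and (\ref{sullivan}). For the
second one we may suppose that $N\ge3$, since $\Def_1=0$ for projective spaces.

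In the surgery exact sequence \cite{Wa} of $X\times[0,1]$ relative to its boundary,
the group of normal invariants is finite, because $X$ has no odd cohomology. The
Wall group acts through the finite group of homotopy spheres. So the structure
group is finite, and every loop in $\hAut(X)$ has a nonzero multiple represented by
a diffeomorphism of $X\times[0,1]$ fixing the boundary. By Cerf's pseudo-isotopy
theorem \cite{Ce}, this multiple comes from a loop of diffeomorphisms of $X$.

Hence $\pi_1(\mathrm{Diff}(X))\otimes\Q$ maps onto $\Def_1$, and the cokernel of
$\pi_1(\Ham(X))\to\pi_1(\mathrm{Diff}(X))$ has rank at least $\dim\Def_1$. Since $X$
is simply connected, $\Ham(X)$ is the identity component of the stabilizer of
$\omega$. By Moser's fibration, this cokernel embeds in the fundamental group of the
orbit of $\omega$.
\end{proof}

Finally, Polterovich's mixed action--Maslov homomorphism
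$\pi_1(\Ham(X))\to\mathbb R$ measures the difference between $c_1^v/r$ and the
coupling class, which is the unique extension $u$ of $h$ with $u^{N+1}=0$
\cite{Po}. By Theorem \ref{loops} it vanishes for every minuscule space. As
$QH^*(X)_{q=1}$ is semisimple, the construction of Entov and Polterovich \cite{EP1}
gives Calabi quasimorphisms on the universal cover of $\Ham(X)$. The vanishing of the
action--Maslov homomorphism implies that they descend to $\Ham(X)$ \cite{EP2}. For
projective spaces this is due to Seidel \cite[\S4]{EP1}, and for $\G(2,4)$ to
Branson \cite{Br}. The question for other coadjoint orbits is discussed in
\cite[Remark 6.6]{Ca}.

\end{document}
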